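\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\kp}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\og}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title[Lattice elliptic coupled KP and Adler's equation]{On a lattice elliptic coupled KP system \\ and the direct linearisation of Adler's equation}
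\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The direct linearisation of the elliptic coupled Kadomtsev--Petviashvili system, due to Fu and Nijhoff, is extended to a fully discrete system. For a factorised integration measure, the extended scheme is shown to linearise Adler's lattice equation Q4: any measure in a large class gives a solution through a scalar linear integral equation. We also prove a converse. On a lattice box of any size and dimension, every nonsingular solution of Q4 satisfying an explicit nondegeneracy condition on the axes is obtained in this way, up to inversion, and the condition is necessary. The same scheme solves the elliptic Volterra and Toda chains.
\end{abstract}

\keywords{elliptic coupled KP, direct linearisation, Adler's equation, Q4, elliptic Toda chain, $\tau$-function, Goursat problem}

\maketitle

\section{Introduction}\label{S:Intro}

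Direct linearisation (DL) produces solutions of a nonlinear equation from a linear integral equation with a freely chosen measure \cite{FA81,NQC83}. Fu and Nijhoff \cite{FN22} set up such a scheme for the elliptic coupled Kadomtsev--Petviashvili (KP) system of Date, Jimbo and Miwa \cite{DJM}, whose bilinear form is
\begin{subequations}\label{BL}
\begin{align}
&(\rD_1^4-4\rD_1\rD_3+3\rD_2^2)\,\tau_n\cdot\tau_n=24g(\tau_{n+1}\tau_{n-1}-\tau_n^2),\label{BLa}\\
&(\rD_1^3+2\rD_3-3\rD_1\rD_2-18e\rD_1)\,\tau_{n+1}\cdot\tau_n=0.\label{BLb}
\end{align}
\end{subequations}
Here $\rD_j$ is Hirota's derivative in $x_j$, and $e,g$ are the moduli of the curve $k^2=K+3e+g/K$. They obtained a Lax pair, Pfaffian solitons, and reductions of Korteweg--de Vries (KdV) and Boussinesq type. They left open the discrete version of the scheme and its relation to the other elliptic master equations, including the elliptic Toda chain and the discrete Krichever--Novikov equation.

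The last of these is Adler's equation \cite{Adl98}, which heads the Adler--Bobenko--Suris (ABS) list \cite{ABS03} under the name Q4. In the Jacobi form \cite{Hie05} it reads
\begin{multline}\label{Q4}
s(\al_i)(qq_i+q_jq_{ij})-s(\al_j)(qq_j+q_iq_{ij})\\
-s(\al_i-\al_j)\big[qq_{ij}+q_iq_j-s(\al_i)s(\al_j)(1+qq_iq_jq_{ij})\big]=0.
\end{multline}
The unknown is a map $q:\mathbb{Z}^d\to\mathbb{P}^1$, subscripts denote unit shifts, the $\al_i$ are lattice parameters, and $s$ is a rescaled Jacobi sine.

The Cauchy matrix constructions of \cite{NAH09,NA10} cover the whole ABS list except Q4. Explicit $N$-soliton solutions of Q4 were found by B\"acklund iteration from an elliptic seed on a deformed curve \cite{AHN07,AN10}. More recent elliptic schemes treat KP and BKP equations on elliptic backgrounds \cite{LSZ25,SF26} and the elliptic lattice KdV system, whose possible relation to Q4 is discussed in \cite{NSZ26}. To our knowledge, no DL of Q4 has been given.

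This paper gives one, as a reduction of a lattice version of the Fu--Nijhoff scheme. For a measure $\mu$ and $m\in\mathbb{Z}^d$, let $F$ and $G$ be the sums over even and odd $N$, respectively, of
\begin{align*}
\frac{1}{N!}\int\prod_{a<b}s(\ld_a-\ld_b)^2\prod_{a=1}^N\Big[s(\ld_a)^{\varepsilon}\prod_{i=1}^d s(\ld_a-\al_i)^{m_i}\Big]\rd\mu(\ld_a),
\end{align*}
where $\varepsilon\in\{0,1\}$ is the parity of $|m|=m_1+\dots+m_d$. Theorem \ref{T:Q4} states that
\begin{align*}
q(m)=G/F\quad\text{for }|m|\equiv0,3,\qquad q(m)=F/G\quad\text{for }|m|\equiv1,2\pmod 4
\end{align*}
solves \eqref{Q4}. Theorem \ref{T:Complete} determines exactly which nonsingular solutions on a box have this form. They include the generic solution, so the formula solves the Goursat problem for Q4.

Several ingredients are due to others. Generating lattice equations by finite shifts of the plane wave factor is the method of \cite{DJM,NQC83}. The four-term equation in section \ref{S:DL} is gauge equivalent to the known difference form of the DKP hierarchy, cf.\ \cite{GNT01,AP11,SZ26}; what we add there is its derivation from the elliptic integral equation. For finitely supported measures, $F$ and $G$ are essentially the Landau--Lifshitz soliton $\tau$-functions of \cite{DJKM83}. At the level of equations, the links of Q4 with Landau--Lifshitz, Toda and Volterra chains are known \cite{Adl00,AS04,LPSY08}. Our main contributions are the linearisation of Q4 and its converse.

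Section \ref{S:Kernel} collects the properties of the kernel, and section \ref{S:DL} constructs the lattice system. The reduction is studied in section \ref{S:Reduc} and applied to Q4 in section \ref{S:Q4}. The converse is proved in section \ref{S:Complete}, and section \ref{S:Toda} treats the Volterra and Toda chains. The continuum limit is computed in the appendix.

\section{The elliptic kernel and lattice shifts}\label{S:Kernel}

Let $\wp$ be the Weierstrass function of the lattice $\Lambda=2\og\mathbb{Z}+2\og'\mathbb{Z}$, and put $\Lambda'=\Lambda\cup(\og+\Lambda)$ and $e=\wp(\og)$. Let $W$ be the meromorphic square root of $\wp-e$ with $W(\kp)\sim1/\kp$ at the origin. The curve is parametrised by $K=W^2$ and $k=W'/W$, and $W(\kp)W(\kp+\og)$ is a constant square root $\sqrt g$ of $g$; see \cite[appendix C]{FN22}.

Fix $c$ with $c^2=\sqrt g$ and set $s\doteq c/W$. This odd function has simple zeros on $\Lambda$ and simple poles on $\og+\Lambda$, and
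\begin{gather}
s(\kp+\og)=1/s(\kp),\qquad s(\kp+2\og')=-s(\kp),\label{Period}\\
s'/s=-k,\qquad s^{-2}=K/\sqrt g,\qquad s'^2=c^2(1+s^4)+3es^2.\label{Deriv}
\end{gather}
We introduce the symmetric biquadratic
\begin{align}\label{h}
h_a(x,y)\doteq s(a)^2(1+x^2y^2)-x^2-y^2+2b(a)xy,\qquad b\doteq s'/c.
\end{align}
The classical addition theorem for the Jacobi sine then takes the form
\begin{align}\label{Euler}
h_a\big(s(\kp),s(\kp-a)\big)=0.
\end{align}
The kernel of \cite{FN22} is $(K-K')/(k+k')=c^{-1}W(\kp)W(\kp')s(\kp-\kp')$. We absorb the prefactors into the measure and use $s(\kp-\kp')$ as the kernel. Write
\begin{align*}
\Delta(z_1,\dots,z_N)\doteq\prod_{i<j}s(z_i-z_j).
\end{align*}

\begin{lemma}[\cite{DJKM83,FN22}]\label{L:Pf}
For even $N$, $\Delta(z_1,\dots,z_N)=\pf\big(s(z_i-z_j)\big)$.
\end{lemma}
\begin{proof}
In $z_1$, both sides are $2\og$-periodic and $2\og'$-antiperiodic, with simple poles at $z_j+\og$ for $j>1$. Their residues agree by \eqref{Period} and induction on $N$. The difference is entire, bounded and antiperiodic, hence zero.
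\end{proof}

\begin{definition}
A compact set $\Gamma\subset\mathbb{C}\setminus\Lambda'$ is admissible if no two of its points differ by an element of $\og+\Lambda$. A finite complex measure supported on such a set is also called admissible. A parameter $a$ is regular if $a\notin\Gamma+\Lambda'$. A plane wave factor is a continuous function $\rho$ on $\Gamma$, and the shift $T_a$ acts on any functional of $\rho$ by
\begin{align*}
T_a:\ \rho(\kp)\mapsto s(\kp-a)\rho(\kp).
\end{align*}
\end{definition}

For regular $a$ we have $T_a^{-1}=T_{a+\og}$. The parameters $0$ and $\og$ are always regular, and $T_a$ is also defined for $a\in\Gamma$. Given regular $a_1,a_2,\dots$ with $a_i-a_j\notin\Lambda'$ for $i\ne j$, we write
\begin{align*}
s_{ij}=s(a_i-a_j),\qquad \Delta_{123}=s_{12}s_{13}s_{23},\qquad f_{i}=T_{a_i}f,\qquad f_{ij}=T_{a_i}T_{a_j}f,
\end{align*}
and so on. Cyclic sums run over the indices $1,2,3$.

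Lemma \ref{L:Pf} and Hadamard's inequality give
\begin{align}\label{Bound}
|\Delta(\ld_1,\dots,\ld_N)|\le C^NN^{N/4}\quad\text{on }\Gamma^N,
\end{align}
with $C$ depending only on $\Gamma$. For odd $N$ one first adjoins the point $0$. All series below therefore converge absolutely, and uniformly when $\rho$ and the total variation of the measure are bounded.

\section{The lattice elliptic coupled KP system}\label{S:DL}

Let $\Gamma$ be admissible, and let $\zeta$ be a finite complex measure on $\Gamma^2$ with $\rd\zeta(\ld,\ld')=-\rd\zeta(\ld',\ld)$.

\begin{definition}
The linear integral equation with source $\phi^0$ is
\begin{align}\label{Integral}
\phi(\kp)+\iint\rd\zeta(\ld,\ld')\,s(\kp-\ld')\rho(\ld')\rho(\ld)\phi(\ld)=\phi^0(\kp),
\end{align}
and its $\tau$-function is
\begin{align}\label{tau}
\tau\doteq\sum_{N\ge0}\frac{1}{2^NN!}\int\Delta(\ld_1,\dots,\ld_{2N})\prod_{j=1}^{2N}\rho(\ld_j)\prod_{j=1}^N\rd\zeta(\ld_{2j-1},\ld_{2j}).
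\end{align}
\end{definition}

The operator in \eqref{Integral} is that of \cite{FN22}, and for finitely supported $\zeta$ the series \eqref{tau} is their Pfaffian soliton formula. Put
\begin{align*}
\langle z_1,\dots,z_{2r}\rangle\doteq\Delta(z_1,\dots,z_{2r})\,T_{z_1}\cdots T_{z_{2r}}\tau,
\end{align*}
the empty bracket being $\tau$.

\begin{proposition}\label{P:Bracket}
The function $\phi(\kp)=\langle\kp,z_2,\dots,z_{2r}\rangle$ solves \eqref{Integral} with source
\begin{align*}
\phi^0(\kp)=\sum_{j=2}^{2r}(-1)^js(\kp-z_j)\langle z_2,\dots,\widehat{z_j},\dots,z_{2r}\rangle,
\end{align*}
where the hat marks an omitted argument.
\end{proposition}
\begin{proof}
The bracket is the series \eqref{tau} with $\Delta(\kp,z_2,\dots,z_{2r},\ld_1,\dots,\ld_{2N})$ in place of $\Delta(\ld_1,\dots,\ld_{2N})$. Expand this Pfaffian along its first row. The entries $s(\kp-z_j)$ produce $\phi^0$. Each of the $N$ integration pairs $(\ld,\ld')$ contributes
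\begin{align*}
s(\kp-\ld)\Delta(\ld',z_2,\dots,z_{2r},\dots)-s(\kp-\ld')\Delta(\ld,z_2,\dots,z_{2r},\dots),
\end{align*}
where the final dots stand for the other pairs. The two terms have equal integrals because $\zeta$ is antisymmetric. Since $2N/(2^NN!)=1/(2^{N-1}(N-1)!)$, their sum over $N$ is minus the integral in \eqref{Integral}.
\end{proof}

\begin{theorem}\label{T:Lattice}
The $\tau$-function satisfies the lattice elliptic coupled KP equation
\begin{align}\label{LatKP}
\Delta(a_1,a_2,a_3,a_4)\,\tau\tau_{1234}=s_{12}s_{34}\tau_{12}\tau_{34}-s_{13}s_{24}\tau_{13}\tau_{24}+s_{14}s_{23}\tau_{14}\tau_{23}.
\end{align}
For $\kp\in\Gamma$, the wave function $\chi\doteq\rho(\kp)T_\kp\tau$ satisfies the linear problem
\begin{align}\label{Linear}
\Delta_{123}\,\tau\chi_{123}=\cyc s_{12}\tau_{12}\chi_3.
\end{align}
\end{theorem}
\begin{proof}
By proposition \ref{P:Bracket} with $r=1,2$, the two sides of
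\begin{align*}
\tau\langle\kp,z_2,z_3,z_4\rangle=\langle\kp,z_2\rangle\langle z_3,z_4\rangle-\langle\kp,z_3\rangle\langle z_2,z_4\rangle+\langle\kp,z_4\rangle\langle z_2,z_3\rangle
\end{align*}
solve \eqref{Integral} with the same source. Replace $\zeta$ by $t\zeta$. For small $t$ the solution on $\Gamma$ is unique by the Neumann series, and \eqref{Integral} then fixes its values at regular $\kp$. So the two sides agree for small $t$. They are entire in $t$, and hence agree at $t=1$. The arguments $(a_1,a_2,a_3,a_4)$ give \eqref{LatKP}, and $(\kp,a_1,a_2,a_3)$ give \eqref{Linear}.
\end{proof}

To recover \eqref{BL}, take the plane wave factor of \cite{FN22},
\begin{align}\label{PWF}
\rho(\kp)=s(\kp)^{-2n}\exp\Big\{\sum_{j\ge0}k^{2j+1}x_{2j+1}+\sum_{j\ge1}\big[K^j-(g/K)^j\big]x_{2j}\Big\}.
\end{align}
The shift $n\mapsto n+1$ is $T_0^{-2}$. Denote $T_{a_i}T_0^{-1}$ by a superscript $(i)$, and put $s_i=s(a_i)$. Setting $a_4=0$ and $a_4=\og$ in \eqref{LatKP}, and raising $n$ by one, gives
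\begin{subequations}\label{Three}
\begin{align}
&\cyc s_3s_{12}\,\tau_n^{(3)}\tau_n^{(12)}=s_1s_2s_3\Delta_{123}\,\tau_{n+1}\tau_{n-1}^{(123)},\label{Threea}\\
&\cyc s_1s_2s_{12}\,\tau_{n+1}^{(3)}\tau_n^{(12)}=\Delta_{123}\,\tau_{n+1}\tau_n^{(123)}.\label{Threeb}
\end{align}
\end{subequations}
Together with \eqref{Threeb} at $n-1$, these are three equations on $\mathbb{Z}^3$ for $\tau_{n-1},\tau_n,\tau_{n+1}$. Appendix \ref{S:Limit} shows that \eqref{BL} is the coefficient of $a_1^3a_2^2a_3$ in \eqref{Three}. Thus, for measures of the present class, theorem \ref{T:Lattice} contains the continuous result of \cite{FN22}.

\section{Reduction by a factorised measure}\label{S:Reduc}

The reductions in \cite{FN22} confine $\zeta$ to a curve in the $(\ld,\ld')$-plane. We instead take
\begin{align}\label{Factor}
\rd\zeta(\ld,\ld')=s(\ld-\ld')\,\rd\mu(\ld)\,\rd\mu(\ld')
\end{align}
with $\mu$ admissible. Everything then depends only on the measure $\nu=\rho\mu$.

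\begin{definition}
Let $Z_0=1$ and $Z_N=\frac1{N!}\int\Delta(\ld_1,\dots,\ld_N)^2\prod_j\rd\nu(\ld_j)$. We set
\begin{align}\label{FG}
F\doteq\sum_{N\ \mathrm{even}}Z_N,\qquad G\doteq\sum_{N\ \mathrm{odd}}Z_N,\qquad
\bv[\nu]\doteq\begin{pmatrix}F\\G\end{pmatrix},\qquad J\doteq\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{align}
\end{definition}

Suppose that $\Gamma\cup\{p\}$ is admissible. Since $\Delta$ vanishes when two arguments coincide, adding a point mass at $p$ gives
\begin{align}\label{Mass}
\bv[\nu+t\delta_p]=\bv[\nu]+tJ\,T_p^2\bv[\nu].
\end{align}

\begin{proposition}\label{P:Single}
For the measure \eqref{Factor} we have $\tau=F$, and both $F$ and $G$ satisfy \eqref{LatKP}. If $F\ne0$, the equation
\begin{align}\label{Single}
\psi(\kp;a)+\int s(\kp-\ld)\rho(\ld)\psi(\ld;a)\,\rd\mu(\ld)=s(\kp-a)
\end{align}
has the unique solution
\begin{align}\label{psi}
\psi(\kp;a)=\big[s(\kp-a)\,T_\kp T_aF+T_\kp T_aG\big]/F.
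\end{align}
\end{proposition}
\begin{proof}
Expand one factor $\Delta$ in $Z_{2N}$ as a Pfaffian. Its $(2N)!/(2^NN!)$ terms contribute equally, so $\tau=F$. By \eqref{Mass}, $F+tT_p^2G$ then solves \eqref{LatKP} for all $t$ and generic regular $p$. The coefficient of $t^2$ shows that $T_p^2G$ solves it, and hence so does $G$.

Let $\cS$ be the integral operator in \eqref{Single}. Its kernel is antisymmetric, so the odd terms of the Fredholm series vanish and lemma \ref{L:Pf} gives $\det(1+\cS)=F$. This proves uniqueness. With $\boldsymbol\ld=(\ld_1,\dots,\ld_N)$, put
\begin{align*}
A(\kp)&\doteq s(\kp-a)T_\kp T_aF=\sum_{N\ \mathrm{even}}\frac1{N!}\int\Delta(\kp,a,\boldsymbol\ld)\Delta(\boldsymbol\ld)\,\rd\nu^{N},\\
B(\kp)&\doteq T_\kp T_aG=\sum_{N\ \mathrm{odd}}\frac1{N!}\int\Delta(\kp,\boldsymbol\ld)\Delta(a,\boldsymbol\ld)\,\rd\nu^{N}.
\end{align*}
In each integrand, expand the first factor along the row of $\kp$. In the term containing $s(\kp-\ld_j)$, move $\ld_j$ to the front of the second factor. The two signs multiply to $-1$ in both cases, so $A=s(\kp-a)F-\cS B$ and $B=-\cS A$. Adding these gives \eqref{psi}.
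\end{proof}

The ratio $G/F$ can therefore be read off from \eqref{Single}:
\begin{align}\label{Ratio}
T_aT_{a'}\frac GF=s(a'-a)\,\frac{\psi(a';a)+\psi(a;a')}{\psi(a';a)-\psi(a;a')}.
\end{align}

We say that a nonzero vector with components $f_1,f_2$ represents the point $f_2/f_1\in\mathbb{P}^1$. Let $H_a$ be the homogeneous form of $h_a$, so that $H_a(\bv_1,\bv_2)=F_1^2F_2^2\,h_a(G_1/F_1,G_2/F_2)$. It is even in $a$, and \eqref{Period} and \eqref{h} give
\begin{align}\label{HSym}
H_a(J\bv_1,J\bv_2)=H_a(\bv_1,\bv_2),\qquad H_{a+\og}(\bv_1,\bv_2)=-s(a)^{-2}H_a(\bv_1,J\bv_2).
\end{align}

\begin{theorem}\label{T:Tri}
For every admissible $\nu$, the quantity
\begin{align}\label{sigma}
\sigma\doteq(T_aF)(T_a^{-1}F)-(T_aG)(T_a^{-1}G)
\end{align}
does not depend on the regular parameter $a$. Moreover,
\begin{subequations}\label{Tri}
\begin{align}
\Delta_{123}\,\sigma F_{123}&=\Delta_{123}F_1F_2F_3-\cyc s_{12}G_1G_2F_3,\label{Tria}\\
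\Delta_{123}\,\sigma G_{123}&=\cyc s_{12}F_1F_2G_3-\Delta_{123}G_1G_2G_3,\label{Trib}\\
s_{12}^2\,\sigma\sigma_{12}&=H_{a_1-a_2}(\bv_1,\bv_2).\label{Tric}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
The measure $\nu$ is a weak-$*$ limit of finitely supported measures on $\Gamma$ with bounded total variation. Each $Z_N$ and each of its shifts converges along such a sequence, and by \eqref{Bound} so do the sums. We may therefore take $\nu=\sum_j\nu_j\delta_{\kp_j}$ to be a finite sum. By continuity we may also assume that the $\kp_j$ are distinct modulo $\Lambda$.

\emph{Step 1: a matrix with constant determinant.} Consider the meromorphic matrix
\begin{align*}
\Psi(z)\doteq\big(T_z\bv,\ JT_z^{-1}\bv\big)=\begin{pmatrix}T_zF&T_z^{-1}G\\T_zG&T_z^{-1}F\end{pmatrix}.
\end{align*}
With $E=\diag(1,-1)$, the relations \eqref{Period} give
\begin{align}\label{PsiPer}
\Psi(z+\og)=J\Psi(z)J,\qquad\Psi(z+2\og')=E\Psi(z)E.
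\end{align}
Poles can occur only on the sets $\kp_j+\Lambda'$. At $z=\kp_j$ the first column is holomorphic and equals $T_{\kp_j}\bv[\nu']$, where $\nu'=\nu-\nu_j\delta_{\kp_j}$. By \eqref{Mass}, the second column is
\begin{align*}
JT_z^{-1}\bv[\nu']+\frac{\nu_j}{s(\kp_j-z)}\,T_z^{-1}T_{\kp_j}^2\bv[\nu'].
\end{align*}
The vector in the last term also equals $T_{\kp_j}\bv[\nu']$ at $z=\kp_j$. Hence
\begin{align}\label{Local}
\Psi(z)=\Psi^{\mathrm{hol}}(z)\begin{pmatrix}1&\nu_j/s(\kp_j-z)\\0&1\end{pmatrix},
\end{align}
with $\Psi^{\mathrm{hol}}$ holomorphic near $\kp_j$. By \eqref{PsiPer} and \eqref{Local}, $\det\Psi$ is an elliptic function without poles. It is thus a constant, which proves the claim about $\sigma$.

\emph{Step 2: the effect of a double shift.} Put $x=s(z-a_1)$, $y=s(z-a_2)$ and $\theta(z)=xy$, and define
\begin{align}\label{M}
M(z)\doteq(T_{a_1}T_{a_2}\Psi)(z)\,\diag(\theta(z),1)\,\adj\Psi(z).
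\end{align}
The double shift replaces $\nu_j$ by $\theta(\kp_j)\nu_j$. Insert \eqref{Local} into \eqref{M}. The product of the three middle factors is
\begin{align*}
\begin{pmatrix}\theta(z)&\nu_j\,[\theta(\kp_j)-\theta(z)]/s(\kp_j-z)\\0&1\end{pmatrix},
\end{align*}
so $M$ is holomorphic at $\kp_j$. From \eqref{PsiPer} we obtain
\begin{align}\label{MPer}
M(z+\og)=\theta(z)^{-1}JM(z)J,\qquad M(z+2\og')=EM(z)E.
\end{align}
Hence $M$ is also holomorphic at $\kp_j+\og$. Modulo $\Lambda$, it has at most simple poles at $a_1+\og$ and $a_2+\og$, and no others.

The diagonal entries of $M$ are elliptic, so they are linear combinations of $1$ and $\theta$. The off-diagonal entries are $2\og$-periodic and $2\og'$-antiperiodic, so they are linear combinations of $x$ and $y$. At the zeros of $\theta$, formula \eqref{M} gives
\begin{align*}
M(a_1)=\begin{pmatrix}G_2\\F_2\end{pmatrix}\begin{pmatrix}-G_1&F_1\end{pmatrix},\qquad
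M(a_2)=\begin{pmatrix}G_1\\F_1\end{pmatrix}\begin{pmatrix}-G_2&F_2\end{pmatrix}.
\end{align*}
These values fix the off-diagonal entries and the constant terms on the diagonal. By \eqref{MPer}, the coefficient of $\theta$ in each diagonal entry is the constant term of the other. Therefore
\begin{align}\label{Lax}
M(z)=\begin{pmatrix}xyF_1F_2-G_1G_2&(yF_1G_2-xG_1F_2)/s_{12}\\(xF_1G_2-yG_1F_2)/s_{12}&F_1F_2-xyG_1G_2\end{pmatrix}.
\end{align}

\emph{Step 3: the identities.} Multiply \eqref{M} on the right by $\Psi(z)$ and take the first column:
\begin{align}\label{LaxEq}
M(z)\,T_z\bv=\sigma\,\theta(z)\,T_z\bv_{12}.
\end{align}
At $z=a_3$ we have $x=s_{31}$, $y=-s_{23}$ and $s_{12}\theta=\Delta_{123}$, which gives \eqref{Tria} and \eqref{Trib}. Finally, \eqref{M} gives $\det M=\theta\sigma\sigma_{12}$, while \eqref{Lax} gives
\begin{align*}
s_{12}^2\det M=\theta\,H_{a_1-a_2}(\bv_1,\bv_2)-F_1F_2G_1G_2\,h_{a_1-a_2}(x,y).
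\end{align*}
The last term vanishes by \eqref{Euler}, and \eqref{Tric} follows.
\end{proof}

\begin{remark}
Step 2 is a standard dressing argument. Equation \eqref{LaxEq} is a linear problem with spectral parameter $z$, of the type known for Landau--Lifshitz chains and Q4 \cite{Adl00,Nij02}.
\end{remark}

\section{Direct linearisation of Adler's equation}\label{S:Q4}

Fix $\al_1,\dots,\al_d$ with $\al_i\notin\Lambda'$ and $\al_i-\al_j\notin\Lambda'$ for $i\neq j$, so that the coefficients of \eqref{Q4} are finite and nonzero. From now on, admissibility of $\mu$ includes the regularity of all $\al_i$. The unit vectors of $\mathbb{Z}^d$ are denoted by $\be_i$.

The identities \eqref{Tria} and \eqref{Trib} relate the values of $\bv$ at four alternate vertices of a cube. Projecting along one edge of the cube maps these vertices onto a square. We use this projection with the edge direction $T_0$.

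\begin{definition}
For $m\in\mathbb{Z}^d$ let $\varepsilon\in\{0,1\}$ be the parity of $|m|=\sum_im_i$, and let $\ell=(|m|+\varepsilon)/2$. We set
\begin{align}\label{qDef}
\rho_m(\kp)\doteq s(\kp)^{\varepsilon}\prod_{i=1}^ds(\kp-\al_i)^{m_i},\qquad
\bq(m)\doteq J^{\ell}\,\bv[\rho_m\mu],\qquad
\sigma(m)\doteq\sigma[s^{1-2\varepsilon}\rho_m\mu].
\end{align}
\end{definition}

\begin{theorem}\label{T:Q4}
For every admissible $\mu$, the vectors $\bq(m)$ satisfy the homogeneous form of \eqref{Q4} on every elementary square of $\mathbb{Z}^d$. Thus $q(m)=(G/F)^{(-1)^\ell}$, evaluated at $\nu=\rho_m\mu$, solves Q4 wherever $\bq\neq0$. In addition,
\begin{align}
&\det\big(\bq(m+\be_i),\bq(m-\be_i)\big)=\pm\sigma(m),\label{Wr}\\
&H_{\al_i}\big(\bq(m),\bq(m+\be_i)\big)=\sigma(m)\sigma(m+\be_i)\times\begin{cases}s(\al_i)^2,&|m|\text{ odd},\\-1,&|m|\text{ even}.\end{cases}\label{Edge}
\end{align}
\end{theorem}

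\begin{proof}
Subtract $G_{123}$ times \eqref{Tria} from $F_{123}$ times \eqref{Trib}. The terms with $\sigma$ cancel. What remains is the homogeneous form of
\begin{align}\label{Tetra}
\cyc s_{12}(u_1u_2+u_3w)=\Delta_{123}(1+u_1u_2u_3w),\qquad u_r=\frac{G_r}{F_r},\quad w=\frac{F_{123}}{G_{123}}.
\end{align}
This equation is unchanged when all four variables are inverted.

Let $|m|$ be odd. Take $\rho=\rho_m/s$ and $(a_1,a_2,a_3)=(\al_i,\al_j,0)$. The shifts $1$, $2$, $3$ and $123$ turn $\rho$ into the plane wave factors at
\begin{align*}
m+\be_i,\qquad m+\be_j,\qquad m,\qquad m+\be_i+\be_j.
\end{align*}
The first three sites have the same $\ell$, and the fourth has $\ell$ larger by one. Hence $(u_1,u_2,u_3,w)=(q_i,q_j,q,q_{ij})$, up to a common inversion. Since $s_{23}=s(\al_j)$ and $s_{31}=-s(\al_i)$, equation \eqref{Tetra} is \eqref{Q4}.

Let $|m|$ be even. Take $\rho=s\rho_{m+\be_i+\be_j}$ and $(a_1,a_2,a_3)=(\al_i+\og,\al_j+\og,\og)$. The coefficients of \eqref{Tetra} are the same as before, and now $(u_1,u_2,u_3,w)=(q_j,q_i,q_{ij},q)$, up to a common inversion. Equation \eqref{Q4} is invariant under the exchange of opposite vertices, so it holds again.

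Formula \eqref{Wr} is \eqref{sigma} with $a=\al_i$, because the values of $\ell$ at $m\pm\be_i$ differ by one. For \eqref{Edge}, apply \eqref{Tric} to $\rho=s^{1-2\varepsilon}\rho_m$, with $(a_1,a_2)=(0,\al_i)$ for odd $|m|$ and $(a_1,a_2)=(\og,\al_i)$ for even $|m|$, and use \eqref{HSym}.
\end{proof}

The zero measure gives the background $q=0,\infty,\infty,0$ for $|m|\equiv0,1,2,3\pmod4$, on which $\sigma=1$. The measure $\mu=\sum_{j=1}^N\gamma_j\delta_{\kp_j}$ gives $N$-soliton solutions on this background:
\begin{align}\label{Soliton}
F\pm G=\sum_{I\subset\{1,\dots,N\}}\ \prod_{j\in I}\big(\pm\gamma_j\rho_m(\kp_j)\big)\prod_{\substack{i,j\in I\\i<j}}s(\kp_i-\kp_j)^2.
\end{align}
For $N=1$ the solution is $q=(\gamma_1\rho_m(\kp_1))^{(-1)^\ell}$, which can be checked directly. With $y_r=s(\kp_1-a_r)$, equation \eqref{Tetra} splits into
\begin{align*}
\cyc s_{12}y_3=\Delta_{123}y_1y_2y_3\quad\text{and}\quad\cyc s_{12}y_1y_2=\Delta_{123}.
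\end{align*}
These are lemma \ref{L:Pf} at $(\kp_1,a_1,a_2,a_3)$ and at $(\kp_1+\og,a_1,a_2,a_3)$.

\begin{remark}
Unlike the explicit Q4 solitons of \cite{AHN07,AN10}, the solutions \eqref{Soliton} involve no deformed curve. The general B\"acklund iteration of \cite{AN10} allows other seeds, and we expect that it would also produce \eqref{Soliton} from the background above.
\end{remark}

\section{The general solution on a box}\label{S:Complete}

Let $\mathcal B=\prod_{i=1}^d\{0,\dots,N_i\}$ with all $N_i\ge1$. A solution $q:\mathcal B\to\mathbb{P}^1$ of \eqref{Q4} is called \emph{nonsingular} if $H_{\al_i}$ is nonzero on every edge in direction $i$, for each $i$; cf.\ \cite{ABS09}. Since $q\mapsto1/q$ is a symmetry, we may assume that $q(0)\ne\infty$.

\begin{theorem}\label{T:Complete}
Let $q$ be a nonsingular solution of \eqref{Q4} on $\mathcal B$ with $q(0)\neq\infty$. The following are equivalent.
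\begin{enumerate}
\item[(a)] $q(j\be_i)\neq q((j-2)\be_i)$ for all $i$ and $2\le j\le N_i$.
\item[(b)] There is an admissible measure $\mu$ such that the vector $\bq(m)$ of \eqref{qDef} is nonzero and represents $q(m)$ for every $m\in\mathcal B$.
\end{enumerate}
If they hold, one can take
\begin{align}\label{Measure}
\int f\,\rd\mu=\int f\,\rd\mu_0+\sum_{i=1}^d\frac1{2\pi\mathrm i}\oint_{\partial D_i}f(\kp)\sum_{j=0}^{N_i-1}r_{i,j}(\kp-p_i)^j\,\rd\kp,
\end{align}
where $\mu_0$ consists of at most two point masses and $D_i$ is a small closed disc centred at $p_i=\al_i+\og$.
\end{theorem}

\begin{proof}
Assume (b). Nonsingularity and \eqref{Edge} give $\sigma(m)\neq0$ on $\mathcal B$, and (a) follows from \eqref{Wr}.

Now assume (a). We construct $\mu$ so that the following holds at each $m\in\mathcal B$:
\begin{align}\label{Claim}
\bq(m)\text{ is nonzero and represents }q(m),\qquad\text{and}\qquad\sigma(m)\neq0.
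\end{align}

\emph{Step 1: the origin.} We choose $\mu_0$ so that, for $\mu=\mu_0$, property \eqref{Claim} holds at $m=0$ and $\bq(-\be_i)$ does not represent $q(\be_i)$ for any $i$. Note that $\eta_i\doteq\rho_{-\be_i}=s(\kp)/s(\kp-\al_i)$ is nonconstant.

If $q(0)\ne0$, take $\mu_0=q(0)\delta_{\xi}$. Then $\bq(0)$ represents $q(0)$, the vector $\bq(-\be_i)$ represents $q(0)\eta_i(\xi)$, and $\sigma(0)=1-q(0)^2s(\xi)^2$. A generic $\xi$ meets all the requirements.

If $q(0)=0$, take $\mu_0=t(\delta_\xi-\delta_{\xi'})$ with generic $\xi,\xi'$ and small $t\ne0$. Then $\bq(0)$ represents $0$ and $\sigma(0)=1+O(t^2)$. The vector $\bq(-\be_i)$ represents $t(\eta_i(\xi)-\eta_i(\xi'))+O(t^3)$, which differs from $q(\be_i)$ for all sufficiently small $t\ne0$.

\emph{Step 2: triangular dependence.} Choose the discs disjoint and so small that their union with the support of $\mu_0$ is an admissible set, and that $p_i$ is the only point of $\{0,\al_1,\dots,\al_d\}+\Lambda'$ in $D_i$. The integrand $\Delta^2$ is then holomorphic on the discs in each variable. Hence $\bv[\nu]$ depends only on the action of $\nu$ on functions that are holomorphic on the discs.

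At the site $j\be_i$ with $j\ge-1$, the factors multiplying $\mu$ in \eqref{qDef} are $s(\kp-\al_i)^j$ and $s(\kp)s(\kp-\al_i)^j$. On the discs, their only singularity is a pole of order $j$ at $p_i$ when $j\ge1$, because
\begin{align*}
s(\kp-\al_i)=\frac1{s(\kp-p_i)}\sim\frac1{c(\kp-p_i)}.
\end{align*}
By Cauchy's theorem, $\bq(j\be_i)$ depends only on $\mu_0$ and $r_{i,0},\dots,r_{i,j-1}$. The same is true of $\sigma(j\be_i)$, as one sees by taking $a$ in \eqref{sigma} outside the $\Lambda'$-translates of the discs. In particular, the conclusions of step 1 hold for all values of the $r_{i,j}$.

\emph{Step 3: the axes.} Fix $i$ and $1\le j\le N_i$. Suppose that $r_{i,0},\dots,r_{i,j-2}$ have been chosen so that \eqref{Claim} holds at $0,\be_i,\dots,(j-1)\be_i$. In $\rho_{j\be_i}\mu$, the term with $r_{i,j-1}$ has a simple pole. It therefore acts as $t\delta_{p_i}$ with $t=c^{-j}s(p_i)^{\varepsilon}r_{i,j-1}$, where $s(p_i)=1/s(\al_i)$ is finite and nonzero. Since $T_{p_i}^2=T_{\al_i}^{-2}$, formula \eqref{Mass} gives
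\begin{align}\label{Recursion}
\bq(j\be_i)=\bq(j\be_i)\big|_{t=0}+t\,\bq((j-2)\be_i).
\end{align}
By \eqref{Wr}, the two vectors on the right have determinant $\pm\sigma((j-1)\be_i)\ne0$. As $t$ runs through $\mathbb{C}$, the left side is thus nonzero and represents each point of $\mathbb{P}^1$ exactly once, except the point represented by $\bq((j-2)\be_i)$.

The omitted point is not $q(j\be_i)$: this follows from (a) if $j\ge2$ and from step 1 if $j=1$. So there is a unique $r_{i,j-1}$ for which $\bq(j\be_i)$ represents $q(j\be_i)$. Nonsingularity and \eqref{Edge} then give $\sigma(j\be_i)\neq0$. This establishes \eqref{Claim} on all axes.

\emph{Step 4: the remaining sites.} We use induction on $|m|$. Let $m\in\mathcal B$ have $m_i,m_j>0$ with $i\neq j$. Since $\sigma(m-\be_i)\neq0$, formula \eqref{Wr} gives $\bq(m)\neq0$.

Regard \eqref{Q4} as a bilinear form in $(q_j,q_{ij})$. Using $h_{\al_i}(s(\al_j),s(\al_j-\al_i))=0$, one finds that its determinant is
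\begin{align*}
s(\al_j)\,s(\al_i-\al_j)\,h_{\al_i}(q,q_i),
\end{align*}
and the same holds in homogeneous coordinates. On the square with base $m-\be_i-\be_j$ this is nonzero, so the equation determines the value at $m$ from the other three. Both $q$ and $\bq$ satisfy the equation, and they agree at those three vertices by induction. Hence $\bq(m)$ represents $q(m)$, and \eqref{Edge} gives $\sigma(m)\ne0$.
\end{proof}

\begin{remark}
For the measure \eqref{Measure} and $m\in\mathcal B$, the functional $\rho_m\mu$ involves at most $|m|+2$ values and derivatives of a holomorphic test function. So \eqref{Single} reduces to a linear algebraic system of at most that size. The coefficients $r_{i,j}$ are computed from the data on the $i$th axis by \eqref{Recursion}, and they do not change when the box is enlarged. A nonsingular solution on the whole orthant that satisfies (a) is therefore encoded by $\mu_0$ and $d$ formal power series.
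\end{remark}

\begin{remark}
By proposition \ref{P:Single}, every solution covered by theorem \ref{T:Complete} is a ratio of two solutions of \eqref{LatKP}. In this sense Q4 is a reduction of the lattice elliptic coupled KP system.
\end{remark}

\section{The elliptic Volterra and Toda chains}\label{S:Toda}

Take $d=1$ and $\al=\al_1$, and replace $\mu$ by $\exp\{tk(\kp-\al)\}\mu$. In this section $q_j(t)$ denotes the value of $q$ at the site $j$. Put
\begin{align*}
h\doteq\frac{c}{s(\al)}\,h_\al,\qquad h_\pm\doteq h(q_j,q_{j\pm1}),\qquad R(x)\doteq\sqrt g\,(1+x^4)+3ex^2.
\end{align*}

\begin{theorem}
Wherever the expressions are finite, $q_j$ satisfies the elliptic Volterra chain
\begin{align}\label{Volterra}
\dot q_j=\frac{h_\pm}{q_{j+1}-q_{j-1}}\mp\frac12\frac{\partial h_\pm}{\partial q_{j\pm1}},
\end{align}
where both signs give the same equation, and the elliptic Toda chain
\begin{align}\label{Toda}
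\ddot q_j-\tfrac12R'(q_j)=\big(\dot q_j^2-R(q_j)\big)\Big(\frac1{q_j-q_{j+2}}+\frac1{q_j-q_{j-2}}\Big).
\end{align}
\end{theorem}

\begin{proof}
Apply theorem \ref{T:Q4} with a second parameter $\al_2=\al+\delta$. By \eqref{Deriv},
\begin{align*}
s(\kp-\al-\delta)/s(\kp-\al)=1+\delta k(\kp-\al)+O(\delta^2).
\end{align*}
The square with base $(j-1)\be_1$ therefore carries the values $q_{j-1}$, $q_j$, $q_j+\delta\dot q_j+O(\delta^2)$ and $q_{j+1}+O(\delta)$. Write $h(q_j,y)=Ay^2+2By+C$ and $L=q_{j+1}-q_{j-1}$. The coefficient of $\delta$ in \eqref{Q4} gives
\begin{align*}
L\dot q_j=P\doteq Aq_{j+1}q_{j-1}+B(q_{j+1}+q_{j-1})+C,
\end{align*}
which is \eqref{Volterra}.

By \eqref{Deriv}, $B^2-AC=R(q_j)$, and so $P^2-h_+h_-=R(q_j)L^2$. Differentiating $\dot q_j=P/L$ gives
\begin{align*}
L^2\ddot q_j=P\,\partial_{q_j}P-h_-\dot q_{j+1}+h_+\dot q_{j-1}.
\end{align*}
By \eqref{Volterra}, $\dot q_{j\pm1}=\mp\big[h_\pm/(q_j-q_{j\pm2})-\tfrac12\partial_{q_j}h_\pm\big]$. Hence
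\begin{align*}
L^2\ddot q_j=\tfrac12\partial_{q_j}(P^2-h_+h_-)+h_+h_-\Big(\frac1{q_j-q_{j+2}}+\frac1{q_j-q_{j-2}}\Big),
\end{align*}
and division by $L^2$ gives \eqref{Toda}.
\end{proof}

Equation \eqref{Volterra} is Yamilov's discretisation of the Krichever--Novikov equation, and \eqref{Toda} is the rational form of Krichever's elliptic Toda chain \cite{Kri00}; see \cite{AS04,LPSY08}. On even sites, the translation $\kp\mapsto\kp+\al$ turns the plane wave factor into \eqref{PWF} with $j=-2n$ and $t=x_1$. So, for a factorised measure, $\tau_n=F_n$ solves \eqref{BL}, while $(G_n/F_n)^{(-1)^n}$ solves the elliptic Toda chain in the same variables $n$ and $x_1$.

\section{Concluding remarks}

The Fu--Nijhoff scheme extends to the lattice, and its reduction by \eqref{Factor} linearises Q4 and the elliptic Volterra and Toda chains. For Q4 it yields the generic solution on every box.

Three questions are not settled here. Theorem \ref{T:Complete} says nothing about singular solutions. We have not studied when the formal power series attached to an orthant converge, so that a single measure serves all boxes. Finally, we have not linearised the Krichever--Novikov partial differential equation itself: the background of period four has no evident limit in the scaling that leads to it.

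\appendix
\section{The continuum limit}\label{S:Limit}

We have $s(a)=c(a+\frac e2a^3+\cdots)$, $\partial_\kp k=K-g/K$ and $\partial_\kp^2k=2k^3-6ek$. Therefore
\begin{align*}
\ln\frac{s(\kp-a)}{s(\kp)}=ak-\frac{a^2}2\Big(K-\frac gK\Big)+a^3\Big(\frac{k^3}3-ek\Big)+O(a^4).
\end{align*}
Since $\partial_\kp K=2kK$, every higher coefficient is also a linear combination of the exponents in \eqref{PWF}. The shift $(i)$ is thus a formal translation of the times. In Hirota's notation it is generated by
\begin{align*}
Y_i=a_i\rD_1-\tfrac12a_i^2\rD_2+a_i^3\big(\tfrac13\rD_3-e\rD_1\big)+O(a_i^4).
\end{align*}
Translate all factors in \eqref{Three} back by half of the shift $(123)$, and put $V=\prod_{i<j}(a_i-a_j)$. We extract the coefficient of $a_1^3a_2^2a_3$.

Equation \eqref{Threeb} becomes
\begin{align*}
\Big[\cyc s_1s_2s_{12}\,\mathrm e^{Y_3}-\Delta_{123}\Big]\mathrm e^{-(Y_1+Y_2+Y_3)/2}\,\tau_{n+1}\cdot\tau_n=0.
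\end{align*}
The bracket is antisymmetric in the $a_i$ and vanishes at $a_3=0$, so it is divisible by $a_1a_2a_3V$. The outer exponential can therefore be dropped at this order. The terms containing $\mathrm e^{Y_3}$, $\mathrm e^{Y_1}$ and $\mathrm e^{Y_2}$ contribute $c^3$ times
\begin{align*}
-2e\rD_1,\qquad\tfrac16\rD_1^3-\tfrac12\rD_1\rD_2+\tfrac13\rD_3-e\rD_1\qquad\text{and}\qquad0,
\end{align*}
respectively, and $\Delta_{123}$ has no terms of even degree. The sum gives \eqref{BLb}.

The left side of \eqref{Threea} becomes $\cyc s_3s_{12}\cosh\big(\frac12(Y_3-Y_1-Y_2)\big)\tau_n\cdot\tau_n$. Three terms of the hyperbolic cosine contribute.
\begin{itemize}
\item The constant term gives $\cyc s_3s_{12}=s_1s_2s_3\Delta_{123}$, by lemma \ref{L:Pf}. Its coefficient is $c^2g$.
\item In the quadratic term, $(Y_3-Y_1-Y_2)^2-4Y_1Y_2$ is symmetric in the three indices. It multiplies $\cyc s_3s_{12}$ and enters only at higher order. What remains is $\frac12\cyc s_3s_{12}Y_1Y_2$, with coefficient $c^2(3\rD_2^2-4\rD_1\rD_3)/24$.
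\item The quartic term gives $c^2\rD_1^4/24$, because $\cyc a_3(a_1-a_2)(a_3-a_1-a_2)^4=16a_1a_2a_3V$.
\end{itemize}
The right side of \eqref{Threea} contributes $c^2g\,\tau_{n+1}\tau_{n-1}$, and \eqref{BLa} follows.

\end{document}
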